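\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks=true,citecolor=blue,hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}{Corollary}[MainTheorem]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\newtheorem{question}{Question}
\newtheorem*{definition*}{Definition}
\newtheorem*{setup}{Setup}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
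\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\icosa}{Icosa}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title[Recognition of 3D-rotation modules]{Recognition of icosahedral and other 3D-rotation modules without divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McEnerney and Wiscons identified the $\Alt(5)$-modules that satisfy a condition on normalizers of cyclic subgroups, assuming that the module is uniquely $2$-divisible and is either divisible or of prime exponent. We remove every hypothesis on the underlying abelian group and need the normalizer condition only for involutions. New modules appear at the prime $2$; we construct all of them, give complete invariants, and obtain a recognition criterion that is both necessary and sufficient.

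As an application, we identify all faithful dim-connected $\Alt(5)$-modules of additive dimension at most $3$, with no restriction on torsion. We also prove recognition theorems for $\Alt(4)$ and $\Sym(4)$, answering a question of McEnerney and Wiscons, and for $\SO_3(\R)$ as an abstract group.
\end{abstract}

\maketitle

\section{Introduction}

The rotation groups of the Platonic solids come with an action on $\R^3$, and one may ask how much of that action is forced by the behavior of the axes alone. Motivated by model theory, McEnerney and Wiscons~\cite{MW24} took up this question for actions on abelian groups. Their answer for $\Alt(5)$ applies when the abelian group resembles a vector space of characteristic different from $2$. The main purpose of this paper is to give the answer for every abelian group.

We begin with their framework. Groups act on the left, $C_V(H)$ is the subgroup of $H$-fixed points of a module $V$, and $[G,V]$ is generated by the elements $gv-v$. For a finite subgroup $H\le G$ put $\tr_H=\sum_{h\in H}h\in\Z[G]$, and abbreviate $\tr_{\langle g\rangle}$ to $\tr_g$.

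\begin{definition*}[{\cite{MW24}}]
A \textbf{3D-rotation module} for $G$ is a $G$-module $V$ together with nonzero subgroups $A_g$ for $1\neq g\in G$, the \textbf{axes}, subject to three axioms for all nontrivial $g$ and $h$:
\begin{enumerate}
\item $hA_g=A_{hgh^{-1}}$;
\item $h$ centralizes $A_g$ exactly when $A_h=A_g$;
\item if $h$ normalizes $A_g$ without centralizing it, then $h$ inverts $A_g$.
\end{enumerate}
It is \textbf{nonaxial} if no axis is $G$-invariant.
\end{definition*}

The first theorem of~\cite{MW24} extends Klein's list to this context.

\begin{fact}[{\cite{MW24}}]\label{fact.Klein}
If a nontrivial finite group $G$ has a nonaxial 3D-rotation module, then $G\cong\Alt(4)$, $\Sym(4)$, or $\Alt(5)$, and every $C_G(A_g)$ is cyclic.
\end{fact}

Their main theorem concerns $G=\Alt(5)$. Choose generators $\alpha,\gamma$ of orders $2,3$ whose product has order $5$. Put $R=\Z[\phi]$, where $\phi^2=\phi+1$, and let $Q=Re_1\oplus Re_2\oplus Re_3$ carry the $R$-linear action
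\begin{align*}
\alpha e_1&=-e_1+\phi e_3, & \alpha e_2&=-e_2+\phi e_3, & \alpha e_3&=e_3,\\
\gamma e_1&=e_3, & \gamma e_2&=e_1, & \gamma e_3&=e_2.
\end{align*}
For an $R$-module $L$, write $\icosa(L)=Q\otimes_RL$; unlike~\cite{MW24}, we allow $L$ to have $2$-torsion. A $G$-module $V$ satisfies the \emph{normalizer assumption at $g\neq1$} if $\tr_g(V)$ is inverted by $N_G(\langle g\rangle)\setminus\langle g\rangle$. Since $\langle g\rangle$ has index $2$ in its normalizer, this just says that $\tr_{N_G(\langle g\rangle)}$ kills $V$. The main theorem of~\cite{MW24} states that $V\cong\icosa(\tr_\alpha(V))$, with $\phi$ acting as a quarter of a class sum of $5$-cycles, provided that
\begin{itemize}
\item $V$ is uniquely $2$-divisible,
\item $V$ is divisible or has prime exponent, and
\item the normalizer assumption holds at each $g$ for which $V$ is $|g|$-divisible.
\end{itemize}

\subsection{Results}

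We drop the first two hypotheses and use the third only at involutions. The conclusion must then change, because the modules $\icosa(L)$ no longer suffice. The additional modules all arise from the vector $e=e_1+e_2+e_3$. As $\gamma e=e$ and $\alpha e=-e+2\phi^2e_3$, this vector is fixed modulo $2Q$, so we may define
\[\delta_g=\tfrac12(ge-e)\in Q\qquad(g\in\Alt(5)).\]

\begin{definition*}[Icosahedral Modules]
An \textbf{icosahedral pair} $(L,M)$ consists of an $R$-module $L$, an abelian group $M$, and additive maps $\iota\colon L\to M$ and $\pi\colon M\to L$ with $\pi\iota=2$. Let $\Alt(5)$ act on $\icosa(L)\oplus M$ by
\[g(v,m)=(gv+\delta_g\otimes\pi m,\;m),\]
and set
\[\icosa(L,M)=\bigl(\icosa(L)\oplus M\bigr)\big/\{(e\otimes\ell,-\iota\ell)\mid\ell\in L\}.\]
A module isomorphic to some $\icosa(L,M)$ is called \textbf{icosahedral}.
\end{definition*}

The formula gives an action because $\delta_{gh}=g\delta_h+\delta_g$, and the subgroup being factored out is centralized because $\pi\iota=2$. Since $e_3,e_2,e$ is an $R$-basis of $Q$, the underlying group is
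\begin{equation}\label{eq.decomp}
\icosa(L,M)=(e_3\otimes L)\oplus(e_2\otimes L)\oplus M.
\end{equation}
The choice $M=L$, $\iota=1$, $\pi=2$ returns $\icosa(L)$. Here is our main result.

\begin{MainTheorem}\label{thm.A}
Let $G=\Alt(5)$, $K=N_G(\langle\alpha\rangle)$, and $D=N_G(\langle\gamma\rangle)$. Let $V$ be any $G$-module.
\begin{enumerate}
\item\label{A.iff} $V$ is icosahedral if and only if $\tr_K(V)\le C_V(G)$ and $\tr_K([G,V])=0$. The pair is then unique up to isomorphism, and is given by
\begin{gather*}
L=\tr_\alpha([G,V]),\qquad M=C_V(\gamma),\\
\phi=(\tr_\alpha\gamma)|_L,\qquad\iota=\tr_\gamma|_L,\qquad\pi=\phi^{-2}(\tr_\alpha+\tr_K-\tr_D)|_M.
\end{gather*}
\item\label{A.inv} The normalizer assumption holds at involutions if and only if $V$ is icosahedral with $2\iota\pi=4$.
\item\label{A.all} The normalizer assumption holds at all nontrivial elements if and only if $V$ is icosahedral with $\iota\pi=2$. In this case $L=\tr_\alpha(V)$.
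\end{enumerate}
\end{MainTheorem}

In particular, every $\Alt(5)$-module on which a Klein $4$-subgroup has no nonzero fixed point is icosahedral. The description simplifies if either half of unique $2$-divisibility is retained.

\begin{MainCorollary}\label{cor.div}
Let $V$ be an $\Alt(5)$-module satisfying the normalizer assumption at involutions. In each case below, the $R$-module $L$ of Theorem~\ref{thm.A} equals $\tr_\alpha(V)$.
\begin{enumerate}
\item\label{div.div} If $V$ is $2$-divisible, then $V\cong\icosa(L)/(e\otimes T)$ for a subgroup $T\le L$ with $2T=0$.
\item\label{div.tf} If $V$ has no $2$-torsion, then $V$ is isomorphic to the submodule $2\icosa(L)+e\otimes N$ of $\icosa(L)$ for a subgroup $N$ with $2L\le N\le L$.
\item\label{div.uniq} If $V$ is uniquely $2$-divisible, then $V\cong\icosa(L)$, and $\phi$ acts on $L$ as a quarter of the sum of the conjugates of $\alpha\gamma$.
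\end{enumerate}
\end{MainCorollary}

Part~\eqref{div.uniq} already contains the main theorem of~\cite{MW24}. Part~\eqref{div.div} has the same shape as the description of divisible standard modules for large symmetric groups by Corredor, Deloro, and Wiscons~\cite{CDW23}.

\begin{example}
In part~\eqref{div.tf}, take $L=R$ and let $N$ be $2R$, $\Z+2R$, or $R$. One obtains the three icosahedral $\Z$-modules of rank $6$ familiar from quasicrystallography~\cite{RMW87,Ba06}. All three satisfy the normalizer assumption everywhere, but only the first has the form $\icosa(L')$, since $\iota$ is not onto in the other two. At the opposite extreme, the trivial module $\Z/4\Z$ has $L=0$ and separates parts~\eqref{A.inv} and~\eqref{A.all} of Theorem~\ref{thm.A}.
\end{example}

For 3D-rotation modules with axes $\tr_g(V)$ we get a full classification, and we can also say something when the axes are arbitrary.

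\begin{MainCorollary}\label{cor.rot}
Let $V$ be an $\Alt(5)$-module.
\begin{enumerate}
\item The subgroups $A_g=\tr_g(V)$ make $V$ a nonaxial 3D-rotation module if and only if $V$ is icosahedral with $\iota\pi=2$ and $2A_g\neq0$ for all $g\neq1$.
\item If $V$ is a nonaxial 3D-rotation module for any choice of axes, then the axes of the $5$-cycles generate an icosahedral submodule with $\iota\pi=2$.
\end{enumerate}
\end{MainCorollary}

The next application is to modules with an additive dimension, whose definition is recalled in \S\S~\ref{s.dim}. Minimal $\Alt(5)$-modules of this kind were identified in~\cite{CDWY24} in characteristic $2$ (dimension $2$) and characteristic $5$ (dimension $3$), and in~\cite{MW24} in dimension $3$ when there is no $2$-torsion. We need no assumption on characteristic or torsion. In particular, we cover divisible modules with $2$-torsion.

\begin{MainCorollary}\label{cor.dim}
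Let $V$ be a faithful, dim-connected $\Alt(5)$-module with an additive dimension, and suppose $\dim V\le3$. Then $V\cong\icosa(L,M)$ with $L$ and $M$ dim-connected, $\dim L=1$, and $\dim M=\dim V-2$. If $V$ is $2$-divisible, then $\dim V=3$ and $V\cong\icosa(L)/(e\otimes T)$ with $2T=0$ and $\dim T=0$.
\end{MainCorollary}

We turn to the other rotation groups. Call $G<\SO_3(\R)$ \emph{polyhedral} if it is isomorphic to $\Alt(4)$, $\Sym(4)$, or $\Alt(5)$; in the first two cases we conjugate so that $G$ consists of signed permutation matrices. Say that a $G$-module $V$ has the \emph{sign property} if, for each $g\ne1$, every $h\in N_G(\langle g\rangle)$ acts on $\tr_g(V)$ as the scalar $\pm1$ by which it acts on the Euclidean axis of $g$. The following answers \cite[Question~1]{MW24}, which asks for a recognition theorem for $\Alt(4)$ and $\Sym(4)$.

\begin{MainTheorem}\label{thm.B}
Let $G$ be polyhedral and $V$ a $G$-module.
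\begin{enumerate}
\item\label{B.rot} If $V$ is a nonaxial 3D-rotation module with axes $\tr_g(V)$, then $V$ has the sign property.
\item\label{B.section} $V$ has the sign property if and only if it is a quotient of a $\Z[G]$-submodule of a direct sum of copies of $\R^3$.
\item\label{B.isog} Suppose that $G\not\cong\Alt(5)$ and that $V$ has the sign property. Put $L=\tr_\alpha(V)$ for $\alpha=\diag(1,-1,-1)$, viewed as a trivial $G$-module. There are $G$-morphisms $\Z^3\otimes L\to V$ and $V\to\Z^3\otimes L$ whose composites in both orders are multiplication by $2$. If $V$ is uniquely $2$-divisible, then $V\cong\Z^3\otimes L$.
\end{enumerate}
\end{MainTheorem}

Finally, the single relation $\tr_K=0$ also recognizes the natural module of the full rotation group, with no continuity assumed. We work over a \emph{Euclidean} field $F$, meaning an ordered field whose positive elements are squares; this includes all real closed fields. Let $\cO$ be the ring of those $t\in F$ for which $|t|$ is bounded by an integer. The matrices in $\SO_3(F)$ have entries in $\cO$, and $\cO=\R$ when $F=\R$.

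\begin{MainTheorem}\label{thm.C}
Let $F$ be Euclidean, $K$ the diagonal subgroup of $\SO_3(F)$, and $V$ any $\SO_3(F)$-module. Then $\tr_K(V)=0$ if and only if
\[V\cong(\cO^3\otimes_\cO L)\oplus T\]
for an $\cO$-module $L$ and a trivial module $T$ with $4T=0$.
\end{MainTheorem}

\subsection{Questions}

Two matters are left open by the results above.

\begin{question}
For $\Alt(4)$ and $\Sym(4)$, Theorem~\ref{thm.B}\eqref{B.isog} determines a general $V$ only up to a kernel and cokernel killed by $2$. Are there complete invariants as simple as those of Theorem~\ref{thm.A}?
\end{question}

\begin{question}
Our proof of Theorem~\ref{thm.C} extracts square roots. What is the corresponding statement for $\SO_3(\mathbb{Q})$?
\end{question}

\section{Recognition of icosahedral modules}\label{S.icosa}

In this section we prove Theorem~\ref{thm.A}. After fixing notation in \S\S~\ref{s.setup}, we work inside the group ring in \S\S~\ref{s.dihedral}--\ref{s.ring}. The modules $\icosa(L,M)$ are examined in \S\S~\ref{s.local}, and the proof is completed in \S\S~\ref{s.proofA}.

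\subsection{Setup and strategy}\label{s.setup}

\begin{setup}
Throughout the section, $G$, $K$, and $D$ are as in Theorem~\ref{thm.A}. Thus $K$ is a Klein $4$-group and $D$ is dihedral of order $6$.
\begin{itemize}
\item $\rho\colon\Z[G]\to\End_R(Q)$ is the action on $Q$.
\item $\varepsilon\colon\Z[G]\to\Z$ is the augmentation, and $I=\ker\varepsilon$.
\item In $\Z[G]$, the symbol $\equiv$ denotes congruence modulo the two-sided ideal $(\tr_K)$, and $\omega=\tr_D$.
\item $\Gamma$ is the ring $\{(X,n)\in\End_R(Q)\times\Z\mid Xe-ne\in2Q\}$.
\end{itemize}
\end{setup}

As $G$ fixes $e$ modulo $2Q$, the map $(\rho,\varepsilon)$ takes $\Z[G]$ into $\Gamma$. We will show that it is onto and that its kernel is generated by the relations in Theorem~\ref{thm.A}\eqref{A.iff}. Those relations therefore say that $V$ is a $\Gamma$-module, and such a module can be taken apart with matrix units in the usual way.

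Reading the normalizer assumption as the vanishing of dihedral sums is an idea of~\cite{MW24}. There the sums are used to evaluate class sums, which must then be divided by $4$. We use them instead to shorten words in the elements $1+a$, for $a$ an involution, and this requires no division.

\subsection{The dihedral sums}\label{s.dihedral}

The first lemma is a standard computation.

\begin{lemma}\label{lem.words}
Let $a,b$ be involutions in any group, $x=1+a$, and $y=1+b$. Then $x^2=2x$, and $\tr_{\langle a,b\rangle}$ equals
\[xy,\qquad xyx-x,\qquad\text{or}\qquad xyxyx-3xyx+x\]
according as $ab$ has order $2$, $3$, or $5$.
\end{lemma}
\begin{proof}
Only orders $3$ and $5$ need comment. Put $t=ab+ba$. Using $ax=x$, we get $xyx=2x+(b+ab)x=(2+t)x$, and hence $xyxyx=(2+t)^2x$. Now $\tr_{\langle a,b\rangle}=\tr_{ab}x$, where $\tr_{ab}=(2+t)-1$ for order $3$, and $\tr_{ab}=t^2+t-1=(2+t)^2-3(2+t)+1$ for order $5$.
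\end{proof}

Next we see that the normalizer assumption at involutions nearly implies it elsewhere.

\begin{lemma}\label{lem.omega}
We have $2\omega\equiv0$ and $g\omega\equiv\omega\equiv\omega g$ for all $g\in G$. Moreover, $\tr_H\equiv\omega$ for every subgroup $H$ of order $6$ or $10$.
\end{lemma}
\begin{proof}
Write $H=\langle a,c\rangle$ with $a$ an involution and $c$ of odd order. Let $k\neq a$ be an involution commuting with $a$. Since $\langle a,k\rangle$ is conjugate to $K$,
\[(1+k)\tr_H=(1+k)(1+a)\tr_c\equiv0.\]
So left multiplication by $k$ negates the class of $\tr_H$, while left multiplication by $H$ fixes it. As $H$ is maximal and $k\notin H$, all of $G$ acts on the cyclic group generated by this class. The action is trivial because $G$ is perfect. Thus $g\tr_H\equiv\tr_H$ for all $g$, and taking $g=k$ gives $2\tr_H\equiv0$. Symmetrically, $\tr_Hg\equiv\tr_H$.

In particular, conjugating $H$ does not change the class of $\tr_H$. It remains to compare one subgroup $H=\langle a,c\rangle$ of order $6$ with one subgroup $H'=\langle a,c'\rangle$ of order $10$, which we have chosen to share the involution $a$. Here
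\[\tr_H\equiv5\tr_H\equiv\tr_H\tr_{c'}=\tr_c(1+a)\tr_{c'}=\tr_c\tr_{H'}\equiv3\tr_{H'}\equiv\tr_{H'}.\qedhere\]
\end{proof}

\subsection{The enveloping ring}\label{s.ring}

The following presentation is the heart of the proof.

\begin{proposition}\label{prop.ring}
The map $(\rho,\varepsilon)\colon\Z[G]\to\Gamma$ is onto, and its kernel is the ideal generated by $I\tr_K$ and $\tr_KI$. Also, $\ker\rho$ is the ideal generated by $\tr_K$ and $\omega$.
\end{proposition}

\begin{proof}\setcounter{claim}{0}
Give $Q$ the symmetric $R$-bilinear form with $\langle e_i,e_i\rangle=2$ and $\langle e_i,e_j\rangle=\phi$ for $i\neq j$. Then
\begin{equation}\label{eq.halfturn}
\alpha v=-v+\langle v,e_3\rangle e_3\qquad(v\in Q),
\end{equation}
so the form is preserved by $\alpha$, as well as by $\gamma$. Call the elements of the orbit $Ge_3$ \emph{roots}. For a root $r=ge_3$, the involution $\alpha_r=g\alpha g^{-1}$ acts by $v\mapsto-v+\langle v,r\rangle r$. We use the roots
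\[r_1=\alpha\alpha_{e_2}e_1=e_1-\phi e_2+e_3,\qquad r_2=e_3,\qquad r_3=e_2.\]
They form an $R$-basis of $Q$, with Gram matrix
\[\begin{pmatrix}2&1&0\\1&2&\phi\\0&\phi&2\end{pmatrix}\]
of determinant $2(2-\phi)=2\phi^{-2}$. Put $a_i=\alpha_{r_i}$ and $x_i=1+a_i$.

Embedding $R$ in $\R$ by $\phi=2\cos(\pi/5)$ makes the form positive definite, and the $a_i$ become half-turns whose axes meet at angles $\pi/3$, $\pi/5$, $\pi/2$. As $G$ is faithful on $Q$, the products $a_1a_2$, $a_2a_3$, $a_1a_3$ have orders $3$, $5$, $2$. The group generated by the $a_i$ thus has order divisible by $3$, $5$, and $4$, so it is $G$. Consequently $\Z[G]=\Z+\fj$, where $\fj$ is the additive span of the nonempty words in $x_1,x_2,x_3$. Note that $\fj$ is a two-sided ideal.

Define $P_{ij}\in\End_R(Q)$ by $P_{ij}v=\langle v,r_j\rangle r_i$. These nine maps are independent over $R$, and
\begin{equation}\label{eq.P}
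\rho(x_i)=P_{ii},\qquad P_{ij}P_{kl}=\langle r_j,r_k\rangle P_{il}.
\end{equation}
In particular $\rho(x_1x_3)=0$, so $\rho(\tr_K)=0$. Then $\rho(\omega)=0$ too, because $2\omega\equiv0$ and $Q$ is torsion-free.

\begin{notation}
We record a word in the $x_i$ by its string of indices. Let $W\le\fj$ be the additive span of the following $18$ words, arranged by first and last letter.
\[
\begin{array}{c|c|c|c}
 &1&2&3\\\hline
1&1,\ 12321&12,\ 1232&123,\ 12323\\
2&21,\ 2321&2,\ 232&23,\ 2323\\
3&321,\ 32321&32,\ 3232&3,\ 323
\end{array}
\]
\end{notation}

\begin{claim}\label{cl.span}
Every $\xi\in\Z[G]$ with $\varepsilon(\xi)$ even is congruent to an element of $W+\Z\omega$.
\end{claim}
\begin{proofclaim}
As $\varepsilon(\fj)\subseteq2\Z$, we have $\xi\in2\Z+\fj$. By conjugacy, $\fj$ contains $1+a$ for every involution $a$, and $2\equiv2+\tr_K=\sum_{1\ne a\in K}(1+a)$. So we may assume that $\xi$ is a nonempty word.

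Lemmas~\ref{lem.words} and~\ref{lem.omega} give $x_i^2=2x_i$, $x_1x_3=x_3x_1\equiv0$, and
\begin{align*}
x_ix_jx_i&\equiv x_i+\omega&&\text{for }\{i,j\}=\{1,2\},\\
x_ix_jx_ix_jx_i&\equiv3x_ix_jx_i-x_i+\omega&&\text{for }\{i,j\}=\{2,3\}.
\end{align*}
Moreover, any two-sided multiple of $\omega$ is congruent to an integer multiple of $\omega$. By induction on length, it is enough to treat words that contain none of
\[ii,\quad13,\quad31,\quad121,\quad212,\quad23232,\quad32323.\]
In such a word, the letter $1$ can occur only at an end, and any neighbor of it is a $2$. Deleting the occurrences of $1$ leaves an alternating word in $2$ and $3$ of length at most $4$. As $121$ is excluded, the word is in the table.
\end{proofclaim}

\begin{claim}\label{cl.basis}
$\rho$ maps $W$ bijectively onto $J=\{X\in\End_R(Q)\mid Xe\in2Q\}$.
\end{claim}
\begin{proofclaim}
By~\eqref{eq.P}, the two words in position $(i,j)$ of the table map to $\phi^kP_{ij}$ and $\phi^{k+2}P_{ij}$ for some $k\in\{0,1\}$. Since $\phi^k,\phi^{k+2}$ is a $\Z$-basis of $R$, the $18$ words map to a $\Z$-basis of $J'=\bigoplus RP_{ij}$.

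We have $\langle e,e_i\rangle=2+2\phi$ for each $i$, so $J'\subseteq J$. The map $Q\to\Hom_R(Q,R)$ given by the form has determinant $2\phi^{-2}$, so its cokernel has order $|R/2R|=4$. Hence $J'$ has index $4^3$ in $\End_R(Q)$. The same is true of $J$, which is the kernel of the surjection $X\mapsto Xe+2Q$ onto $Q/2Q$. Thus $J'=J$.
\end{proofclaim}

Let $(X,n)\in\Gamma$. Then $X-n\in J$, so $X=\rho(n+w)$ for some $w\in W$. The image of $n+w$ differs from $(X,n)$ by an element of $0\times2\Z$, and $\omega-\tr_K$ maps to $(0,2)$. This proves surjectivity.

Now let $\rho(\xi)=0$. Then $\varepsilon(\xi)e\in2Q$, so $\varepsilon(\xi)$ is even, and $\xi\equiv w+k\omega$ with $w\in W$ and $k\in\Z$ by Claim~\ref{cl.span}. Applying $\rho$ and Claim~\ref{cl.basis} gives $w=0$, which proves the assertion about $\ker\rho$.

Suppose that also $\varepsilon(\xi)=0$. As $\varepsilon(\tr_K)=4$ and $\varepsilon(\omega)=6$, the integer $k$ is even, so $\xi\equiv0$. Write $\xi=\sum n_ig_i\tr_Kh_i$ with $n_i\in\Z$ and $g_i,h_i\in G$. Then $\sum n_i=0$, so $\xi=\sum n_i(g_i\tr_Kh_i-\tr_K)$ lies in the ideal generated by $I\tr_K$ and $\tr_KI$. Conversely, that ideal is killed by both $\rho$ and $\varepsilon$.
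\end{proof}

\begin{remark*}
The words in the table correspond to the nonidentity elements with a unique reduced expression in the Coxeter group of type $H_3$. Such elements form a two-sided cell, introduced by Lusztig~\cite{Lu83}. Over $\mathbb{C}$, Hu~\cite[Theorem~3.3]{Hu23} characterizes the representations attached to this cell by a condition on dihedral subgroups which, up to a sign twist, is the normalizer assumption. Claim~\ref{cl.span} is an integral relative of that result, starting from only one of the three dihedral relations.
\end{remark*}

\begin{remark*}
The proposition can be compared with an existing machine computation. It implies that $\Z[G]/(\tr_K)\cong\Z^{18}\oplus\Z/2\Z$ additively. The ideal $(\tr_K)$ is spanned by the sums over the $75$ cosets of Sylow $2$-subgroups, so modulo $2$ these sums satisfy a space of relations of dimension $75-41=34$. Via unit quaternions, the cosets are the $75$ orthogonal bases formed by the $60$ rays of the $600$-cell. Lison\v{e}k, Raussendorf, and Singh~\cite{LRS14} found $2^{33}$ relations of odd weight among these bases, in agreement with dimension $34$.
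\end{remark*}

\subsection{Local equations}\label{s.local}

We now recover a pair from its module.

\begin{lemma}\label{lem.local}
Let $V=\icosa(L,M)$. Identify $L$ with $e_3\otimes L$, so that $V=L\oplus\gamma L\oplus M$ by~\eqref{eq.decomp}.
\begin{enumerate}
\item\label{loc.L} $[G,V]$ is the image of $\icosa(L)$, and $\tr_\alpha([G,V])=L$. On $L$ we have $\tr_\alpha\gamma=\phi$ and $\tr_\gamma=\iota$.
\item\label{loc.M} $C_V(\gamma)=M$, and $\tr_\alpha m=\phi^2\pi m+(2-\iota\pi)m$ for $m\in M$.
\item\label{loc.H} If $H\le G$ has order $2p$ with $p\in\{2,3,5\}$, then $\tr_H$ kills $[G,V]$ and acts on $M$ as $p(2-\iota\pi)$. Its image lies in $C_V(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{loc.L} In the $R$-module $Q/[G,Q]$, the $e_i$ have a common image, and the formula for $\alpha e_1$ shows that it is killed by the unit $2-\phi$. So $[G,Q]=Q$. As $G$ centralizes $V$ modulo the image of $\icosa(L)$, that image is $[G,V]$. By~\eqref{eq.halfturn}, $\tr_\alpha(q\otimes\ell)=e_3\otimes\langle q,e_3\rangle\ell\in L$. Taking $q=e_2=\gamma e_3$ gives $\tr_\alpha\gamma=\phi$ on $L$, and $\phi L=L$. Finally, $\tr_\gamma(e_3\otimes\ell)=e\otimes\ell=\iota\ell$.

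\eqref{loc.M} Since $\delta_\gamma=0$, we have $M\le C_V(\gamma)$. Using $e_1=e-e_2-e_3$, we compute
\[\gamma(e_3\otimes\ell+e_2\otimes\ell')=-e_3\otimes\ell'+e_2\otimes(\ell-\ell')+\iota\ell'.\]
If $\gamma$ fixes $e_3\otimes\ell+e_2\otimes\ell'$, then $\ell=-\ell'$, $\ell=2\ell'$, and $\iota\ell'=0$. So $3\ell'=0$ and $2\ell'=\pi\iota\ell'=0$, whence $\ell=\ell'=0$. The formula for $\tr_\alpha m$ follows from $\delta_\alpha=\phi^2e_3-e$.

\eqref{loc.H} By Lemma~\ref{lem.omega} and Proposition~\ref{prop.ring}, $\rho(\tr_H)=0$. Thus $\tr_H$ kills $\icosa(L)$, and $\sum_{h\in H}\delta_h=-pe$. It follows that $\tr_Hm=2pm-pe\otimes\pi m=p(2-\iota\pi)m$. This element lies in $\ker\pi$, which $G$ centralizes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.A}}\label{s.proofA}

\begin{proof}[Proof of Theorem~\ref{thm.A}]\setcounter{claim}{0}
By Lemma~\ref{lem.local}\eqref{loc.H}, an icosahedral module satisfies the two conditions in~\eqref{A.iff}, and $\tr_D-\tr_K$ acts on $M$ as $2-\iota\pi$. The rest of that lemma then gives the stated formulas for the pair, and these imply uniqueness.

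Conversely, assume the two conditions. They say that $I\tr_K$ and $\tr_KI$ kill $V$, so $V$ is a $\Gamma$-module by Proposition~\ref{prop.ring}. Take the basis $f_1=e_3$, $f_2=e_2$, $f_3=e$ of $Q$, with dual basis $f_1^*,f_2^*,f_3^*$, and write $qf_j^*$ for the map $v\mapsto f_j^*(v)q$. The ring $\Gamma$ contains the orthogonal idempotents
\[\eta_1=(f_1f_1^*,0),\qquad\eta_2=(f_2f_2^*,0),\qquad\eta_3=(f_3f_3^*,1),\]
whose sum is $1$. It also contains
\[S_q=(qf_1^*,0)\quad(q\in Q),\qquad U=(f_1f_2^*,0),\qquad\Pi=(2f_1f_3^*,0).\]
Identifying $g\in G$ with $(\rho(g),1)$, we have for $q\in Q$ and $r\in R$ that
\begin{equation}\label{eq.units}
S_qS_{rf_1}=S_{rq},\qquad gS_q=S_{gq},\qquad g\eta_3=\eta_3+S_{\delta_g}\Pi.
\end{equation}
The last of these is the equation $ge=e+2\delta_g$.

Put $L=\eta_1V$ and $M=\eta_3V$. Make $L$ an $R$-module by letting $r$ act as $S_{rf_1}$. As $\eta_3S_e=S_e$, $\eta_1\Pi=\Pi$, and $\Pi S_e=2\eta_1$, the maps $\iota=S_e|_L$ and $\pi=\Pi|_M$ make $(L,M)$ an icosahedral pair.

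\begin{claim}
The rule $\theta(q\otimes\ell,m)=S_q\ell+m$ defines a $G$-morphism $\theta\colon\icosa(L,M)\to V$.
\end{claim}
\begin{proofclaim}
The first identity in~\eqref{eq.units} shows that $\theta$ is well defined on $\icosa(L)\oplus M$. The other two give
\[g(S_q\ell+m)=S_{gq}\ell+S_{\delta_g}\pi m+m,\]
which is equivariance. By the choice of $\iota$, the map $\theta$ kills each $(e\otimes\ell,-\iota\ell)$.
\end{proofclaim}

\begin{claim}
$\theta$ is bijective.
\end{claim}
\begin{proofclaim}
Compare~\eqref{eq.decomp} with $V=\eta_1V\oplus\eta_2V\oplus\eta_3V$. On the first and third summands, $\theta$ is the identity of $L$ and of $M$. On the second it is $S_{f_2}\colon\eta_1V\to\eta_2V$, which is bijective because $US_{f_2}=\eta_1$ and $S_{f_2}U=\eta_2$.
\end{proofclaim}

This proves~\eqref{A.iff}. The normalizer assumption at involutions says that $\tr_K(V)=0$, so it forces $V$ to be icosahedral. For an icosahedral module, Lemma~\ref{lem.local}\eqref{loc.H} shows that the normalizer assumption at elements of order $p$ is equivalent to $p(2-\iota\pi)=0$. The equivalences in~\eqref{A.inv} and~\eqref{A.all} follow. When $\iota\pi=2$, Lemma~\ref{lem.local}\eqref{loc.M} gives $\tr_\alpha(M)\le L$, so $\tr_\alpha(V)=L$.
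\end{proof}

\section{Recognition for the other rotation groups}

Theorems~\ref{thm.B} and~\ref{thm.C} share the following notation.

\begin{setup}
Let $u_1,u_2,u_3$ be the standard basis of $3$-space, with the usual inner product. Let $c_i$ be the even permutation matrix with $c_iu_1=u_i$. Except when $\Alt(5)$ is under discussion, $K$ now denotes the diagonal subgroup of $\SO_3$, and we put $\alpha=\diag(1,-1,-1)$ and $x=\tr_\alpha$.
\end{setup}

The three elements $c_ixc_i^{-1}$ sum to $2+\tr_K$, and the product of two distinct ones is $\tr_K$. So on any module killed by $\tr_K$,
\begin{equation}\label{eq.frame}
\sum_{i=1}^3c_ixc_i^{-1}=2,\qquad xc_i^{-1}c_jx=\begin{cases}2x&\text{if }i=j,\\0&\text{if }i\ne j.\end{cases}
\end{equation}

\subsection{Proof of Theorem~\ref{thm.B}}

The next lemma is essentially the argument used for $\Alt(5)$ in~\cite{MW24}.

\begin{lemma}\label{lem.signs}
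Let $G$ be polyhedral and $V$ a nonaxial 3D-rotation module, with any axes. For $g\neq1$, each $h\in N_G(\langle g\rangle)$ acts on $A_g$ by the same sign as on the Euclidean axis of $g$.
\end{lemma}
\begin{proof}
The elements of $G$ that fix the Euclidean axis of $g$ pointwise form a maximal cyclic subgroup $C=\langle c\rangle$. By the second axiom, $C$ centralizes $A_c$, so every nontrivial element of $C$ has axis $A_c$. Fact~\ref{fact.Klein} now gives $C_G(A_g)=C$. If $h$ normalizes $\langle g\rangle$, then $hA_g=A_{hgh^{-1}}=A_g$. Hence $h$ centralizes $A_g$ when $h\in C$ and inverts it otherwise, just as for the Euclidean axis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}]\setcounter{claim}{0}
Part~\eqref{B.rot} is a case of Lemma~\ref{lem.signs}. The sign property says that $V$ is killed by certain elements $(h\mp1)\tr_g$ of $\Z[G]$. Let $\Lambda$ be the quotient of $\Z[G]$ by the ideal they generate. If distinct involutions $a,b$ generate $H$, then $a$ normalizes $\langle ab\rangle$ and reverses its Euclidean axis, so $\tr_H=(1+a)\tr_{ab}=0$ in $\Lambda$. Since $\R^3$ has the sign property, it is a $\Lambda$-module.

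\begin{claim}\label{cl.faithful}
$\Lambda$ acts faithfully on $\R^3$.
\end{claim}
\begin{proofclaim}
If $G\cong\Alt(5)$, then $\R^3\cong Q\otimes_R\R$ for one of the two embeddings of $R$ in $\R$. Its annihilator is thus $\ker\rho$, which vanishes in $\Lambda$ by Proposition~\ref{prop.ring}.

If $G\cong\Alt(4)$, the relation $\tr_K=0$ shows that $\Lambda$ is additively generated by nine elements, three from each coset of $K$. The matrices in $G$ span $M_3(\R)$, so the images of these nine are independent.

Let $G\cong\Sym(4)$. Put $r_1=(1,1,0)$, $r_2=(0,1,1)$, and $r_3=(-1,1,0)$. The half-turns $a_i\colon v\mapsto-v+\langle v,r_i\rangle r_i$ are Coxeter generators of $G$. Let $x_i=1+a_i\in\Lambda$, and let $\fj$ be the ideal spanned by the nonempty words in the $x_i$, so that $\Lambda=\Z+\fj$. By Lemma~\ref{lem.words}, we have $x_1x_3=x_3x_1=0$, and $x_ix_jx_i=x_i$ when $|i-j|=1$. Hence $\fj$ is spanned by the words
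\[1,\ 2,\ 3,\ 12,\ 21,\ 23,\ 32,\ 123,\ 321.\]
These act as the nine independent maps $v\mapsto\langle v,r_j\rangle r_i$, so no nonzero element of $\fj$ kills $\R^3$. Also $K\le[G,G]$ maps to $1$ in the commutative ring $\Lambda/\fj$, so $\tr_K=0$ gives $4\in\fj$.

Suppose that $n+w$ kills $\R^3$, with $n\in\Z$ and $w\in\fj$. The vector $v=(\frac12,\frac12,\frac12)$ has integral inner product with each $r_j$. So $nv=-wv$ lies in $\sum\Z r_i$, and is therefore an integer vector with even coordinate sum. This forces $4\mid n$. Thus $n+w\in\fj$, and $n+w=0$.
\end{proofclaim}

A module with the sign property is a quotient of a free $\Lambda$-module, and by Claim~\ref{cl.faithful} the left module $\Lambda$ embeds in $M_3(\R)\cong(\R^3)^3$. Conversely, the sign property passes to direct sums, submodules, and quotients. This proves~\eqref{B.section}.

For~\eqref{B.isog}, define
\[\Xi(u_i\otimes\ell)=c_i\ell,\qquad\Theta(v)=\sum_iu_i\otimes xc_i^{-1}v.\]
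Let $g\in G$, and suppose $gu_j=su_i$ with $s=\pm1$. Then $h=c_i^{-1}gc_j$ sends $u_1$ to $su_1$, so it commutes with $\alpha$, and $hx=xh=sx$ on $V$. Hence $gc_jx=sc_ix$ and $xc_i^{-1}g=sxc_j^{-1}$ on $V$, which shows that $\Xi$ and $\Theta$ commute with $g$. Both composites equal $2$ by~\eqref{eq.frame}. If $V$ is uniquely $2$-divisible, then so is $L$, being both a subgroup and an image of $V$. In that case both composites are bijective, and so is $\Xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.C}}

Let $G=\SO_3(F)$. For a unit vector $p$, let $\alpha_p$ be the half-turn about $p$, and put $x_p=1+\alpha_p$. Since $F$ is Euclidean, the following facts have the same proofs as over $\R$.
\begin{itemize}
\item $G$ is transitive on pairs of unit vectors with a given inner product.
\item Every element of $G$ fixes a unit vector, and an element fixing $p$ is a product of two half-turns about vectors perpendicular to $p$.
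\end{itemize}
In particular $G$ is perfect, because its half-turns are conjugate.

The task is to reconstruct the scalars. We do so from a product formula like that for spherical functions, which we reduce to Jensen's functional equation.

\begin{proof}[Proof of Theorem~\ref{thm.C}]\setcounter{claim}{0}
The displayed modules are clearly killed by $\tr_K$. Conversely, assume $\tr_K(V)=0$, and compute in $\End(V)$. By conjugacy, $x_px_q=0$ whenever $p\perp q$. Write $u=u_1$, so that $x=x_u$. For $q\perp u$ we get $\alpha_qx=x\alpha_q=-x$, and therefore $hx=xh=x$ for all $h$ in the stabilizer $G_u$.

Put $A=xV$. The endomorphism $xg|_A$ of $A$ depends only on the double coset $G_ugG_u$, hence only on $t=\langle u,gu\rangle\in[-1,1]$. Call it $\psi(t)$. Then $\psi(1)=2$. Also $\psi(0)=0$, because $xgx=xx_{gu}g$.

\begin{claim}\label{cl.product}
If $s,t\in[-1,1]$ and $r^2\le(1-s^2)(1-t^2)$, then
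\[\psi(s)\psi(t)=\psi(st+r)+\psi(st-r).\]
\end{claim}
\begin{proofclaim}
Choose $p',q'\perp u$ with squared lengths $1-s^2$ and $1-t^2$ and with $\langle p',q'\rangle=r$. Take $g,h\in G$ with $g^{-1}u=su+p'$ and $hu=tu+q'$. On $A$ we have $\psi(s)\psi(t)=xgxh=xgh+xg\alpha h$. It remains to note that $\langle u,ghu\rangle=st+r$ and $\langle u,g\alpha hu\rangle=st-r$.
\end{proofclaim}

\begin{claim}\label{cl.scalars}
$L=2A$ has an $\cO$-module structure such that, for $t\in[-1,1]$, the map $\psi(t)$ sends $A$ into $L$ and acts on $L$ as the scalar $2t$.
\end{claim}
\begin{proofclaim}
Taking $r=0$ in Claim~\ref{cl.product} gives
\begin{equation}\label{eq.mult}
\psi(s)\psi(t)=2\psi(st).
\end{equation}
Given $a,b\in[-1,1]$, put $m=(a+b)/2$ and $r=(a-b)/2$, so that $|r|\le1-|m|$. Choose $s,t$ with $s^2=t^2=|m|$ and $st=m$. Claim~\ref{cl.product} and~\eqref{eq.mult} yield
\[\psi(a)+\psi(b)=2\psi\bigl((a+b)/2\bigr).\]
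If also $a+b\in[-1,1]$, comparison with the pair $(a+b,0)$ shows that $\psi(a+b)=\psi(a)+\psi(b)$. Hence $\psi$ extends to an additive map on $\cO$, by $\psi(t)=n\psi(t/n)$ for any positive integer $n\ge|t|$. Both sides of~\eqref{eq.mult} are biadditive, so it holds throughout $\cO$.

The map $\lambda(t)=\psi(t/2)$ is then additive and multiplicative on $\cO$. So $\lambda(1)$ is idempotent, and $\lambda$ makes $L'=\lambda(1)A$ a unital $\cO$-module. As $2\lambda(1)=\psi(1)=2$ and $\frac12\in\cO$, we have $2A=2L'=L'$. Finally, $\psi(t)=\lambda(1)\lambda(2t)$.
\end{proofclaim}

\begin{claim}
The map $\Xi\colon\cO^3\otimes_\cO L\to V$ with $\Xi(u_i\otimes\ell)=c_i\ell$ is an injective $G$-morphism whose image contains $4V$.
\end{claim}
\begin{proofclaim}
The $(i,j)$ entry of $g\in G$ is $g_{ij}=\langle u,c_i^{-1}gc_ju\rangle$. Given $\ell\in L$, write $\ell=2\ell'$ with $\ell'\in L$. By~\eqref{eq.frame} and Claim~\ref{cl.scalars},
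\[gc_j\ell=\sum_ic_ixc_i^{-1}gc_j\ell'=\sum_ic_i\psi(g_{ij})\ell'=\sum_ic_i(g_{ij}\ell),\]
so $\Xi$ is equivariant. Again by~\eqref{eq.frame}, $xc_i^{-1}$ sends $\sum_jc_j\ell_j$ to $2\ell_i$. As $L$ is torsion-free, $\Xi$ is injective. Lastly, $4v=\sum_ic_i(2xc_i^{-1}v)$ lies in the image for each $v\in V$.
\end{proofclaim}

The image of $\Xi$ is uniquely divisible and contains $4V$, so $V=\im\Xi\oplus T$ with $T=\{v\in V\mid4v=0\}$. For $g\in G$, Claim~\ref{cl.scalars} gives $xgxT\le L\cap T=0$. Thus $x_px_q$ kills $T$ for all unit vectors $p,q$. Every half-turn therefore inverts both $T_0=\sum_qx_qT$ and $T/T_0$. As each element of $G$ is a product of two half-turns, $G$ centralizes $T_0$ and $T/T_0$. Being perfect, it centralizes $T$.
\end{proof}

\section{The corollaries}

We return to $G=\Alt(5)$ and to the notation of Section~\ref{S.icosa}.

\subsection{Proof of Corollary~\ref{cor.div}}

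\begin{proof}[Proof of Corollary~\ref{cor.div}]
By Theorem~\ref{thm.A}, we may take $V=\icosa(L,M)$ with $2(2-\iota\pi)=0$. The groups $L$ and $M$ are direct summands of $V$, so they inherit $2$-divisibility or the absence of $2$-torsion. Either property gives $\iota\pi=2$, and hence $L=\tr_\alpha(V)$.

If $V$ is $2$-divisible, then $M=\iota\pi M$, so $\iota$ is onto. By~\eqref{eq.decomp}, the natural map $\icosa(L)\to V$ is onto with kernel $e\otimes T$, where $T=\ker\iota$. Also $2T=\pi\iota T=0$.

For any pair, $(v,m)\mapsto2v+e\otimes\pi m$ induces a $G$-morphism $V\to\icosa(L)$, which acts on the three summands in~\eqref{eq.decomp} as $2$, $2$, and $\pi$. If $V$ has no $2$-torsion, these three maps are injective, the last because $\iota\pi=2$. This gives~\eqref{div.tf} with $N=\pi M\ge\pi\iota L=2L$.

If $V$ is uniquely $2$-divisible, then $T=0$ and $V\cong\icosa(L)$. The sum of the $12$ conjugates of $\alpha\gamma$ is central, so it acts on $Q$ as a scalar. The matrix of $\alpha\gamma$ has trace $\phi$, so that scalar is $12\phi/3=4\phi$.
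\end{proof}

\subsection{Proof of Corollary~\ref{cor.rot}}

\begin{proof}[Proof of Corollary~\ref{cor.rot}]
Let $V$ be a nonaxial 3D-rotation module. By Lemma~\ref{lem.signs} and its proof, $C_G(A_g)=\langle g\rangle$, and the other elements of $N_G(\langle g\rangle)$ invert $A_g$. In particular $2A_g\neq0$. When $A_g=\tr_g(V)$, Theorem~\ref{thm.A}\eqref{A.all} applies, giving one direction of the first part.

For the converse, Theorem~\ref{thm.A}\eqref{A.all} supplies the normalizer assumption. Thus $H=N_G(\langle g\rangle)$ normalizes $A_g$, and $C_H(A_g)=\langle g\rangle$ because $2A_g\ne0$. The only subgroups properly containing $H$ are $G$ and, if $g$ is an involution, a copy of $\Alt(4)$. Neither has a normal subgroup meeting $H$ in $\langle g\rangle$. Since $C_G(A_g)$ is normal in $N_G(A_g)$, we get $N_G(A_g)=H$ and $C_G(A_g)=\langle g\rangle$. The three axioms and nonaxiality follow.

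Now let the axes be arbitrary, and let $V_5$ be the sum of the axes of the $5$-cycles; it is a submodule by the first axiom. Let $\sigma$ be a $5$-cycle and $v\in A_\sigma$. No two of the five involutions in $H=N_G(\langle\sigma\rangle)$ commute, so each of the five Sylow $2$-subgroups contains one. Let $a$ be the one in $K$. Then $(1+a)v=0$, so $\tr_Kv=\tr_Hv=0$. Hence $\tr_K$ kills $V_5$, and Lemma~\ref{lem.omega} then gives $\omega v=\tr_Hv=0$. So $\omega$ kills $V_5$ as well. By the same lemma, $V_5$ satisfies the normalizer assumption everywhere, and Theorem~\ref{thm.A}\eqref{A.all} finishes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor.dim}}\label{s.dim}

We summarize the setting of~\cite[\S2]{CDW23}, where the full axioms can be found. A \emph{modular universe} is a subcategory of abelian groups that contains the group operations and is closed under finite products, kernels, images, quotients, and inverses of isomorphisms, together with the associated maps. Its arrows are called \emph{compatible}, and $G$ is required to act by compatible maps. An \emph{additive dimension} assigns a number in $\N$ to each object so that $\dim V=\dim\ker f+\dim\im f$ for each compatible $f$ with domain $V$. An object is \emph{dim-connected} if all of its proper subobjects have smaller dimension.

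\begin{fact}[{\cite[Universe, Dimension, and Connectedness Properties]{CDW23}}]\label{fact.dim}
In a modular universe with an additive dimension, the following hold.
\begin{enumerate}
\item Every element of $\Z[G]$ acts compatibly on every $G$-module.
\item Dimension is monotone, is additive on products, and vanishes on $0$.
\item Compatible images and finite sums of dim-connected objects are dim-connected.
\end{enumerate}
\end{fact}

We use these freely. We also use the well-known list of simple modules for $G\cong\SL_2(\F_4)$ over $\F_2$: the quotient of $\F_2[G]$ by its radical is $\F_2\times M_2(\F_4)\times M_4(\F_2)$. Let $\fm_2$ and $\fm_4$ be the kernels of the maps from $\Z[G]$ onto the second and third factors. Thus $\fm_2$ is the annihilator of the natural module $\F_4^2$. It contains $2$, $\tr_K$, and $\tr_c$ for each $3$-cycle $c$.

\begin{lemma}\label{lem.ext}
Every $G$-module killed by $\fm_2I$ or by $I\fm_2$ is icosahedral.
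\end{lemma}
\begin{proof}
By Theorem~\ref{thm.A}\eqref{A.iff}, it is enough to show that both ideals contain $\tr_KI$ and $I\tr_K$. The anti-automorphism $g\mapsto g^{-1}$ of $\Z[G]$ preserves $I$ and $\tr_K$. It also preserves $\fm_2$, the only ideal with quotient $M_2(\F_4)$. So we need only consider $\fm_2I$, which certainly contains $\tr_KI$.

Let $X=\Z[G]/\fm_2I$ and $Y=IX$, so that $\fm_2Y=0$. We must show that $G$ fixes $w=\tr_Kv$ for each $v\in X$. Write $H=N_G(K)=K\langle c\rangle$ with $c$ a $3$-cycle. Then $(c-1)w=\tr_K(c-1)v=0$, so $H$ fixes $w$. The sum of the five translates of $w$ by coset representatives of $H$ is fixed by $G$, and it equals $5w+y$ for some $y\in Y$. Now $c$ fixes $y$, so $y=3y=\tr_cy=0$. Thus $G$ fixes $5w$. It also fixes $2w$, since $2Y=0$, and so it fixes $w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.dim}]\setcounter{claim}{0}
The dim-connected submodules $2^nV$ form a descending chain, which must stabilize. Fix $n$ such that $W=2^nV$ is $2$-divisible. The first claim is the weight count of~\cite{CDW23,MW24}.

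\begin{claim}\label{cl.div}
If $G$ does not centralize $W$, then $\dim V=3$ and $\tr_K(V)=0$.
\end{claim}
\begin{proofclaim}
Let $\chi_0=1,\chi_1,\chi_2,\chi_3$ be the characters of $K$. Put $y_i=\sum_{k\in K}\chi_i(k)k$ and $W_i=y_iW$. Then $\sum y_i=4$, $y_i^2=4y_i$, and $y_iy_j=0$ for $i\ne j$. So the sum map $\prod W_i\to W$ is onto, and its kernel is killed by $4$. That kernel has dimension $0$, since $4W=W$ implies $\dim\{w\in W\mid4w=0\}=0$. As $W_1,W_2,W_3$ are conjugate, $\dim W=\dim W_0+3\dim W_1$.

If $W_1=0$, then $K$ centralizes $W$, and so does $G$ by simplicity. Hence $W_1\ne0$. The $W_i$ are dim-connected and $\dim W\le3$, so $\dim W=3$ and $W_0=0$. By dim-connectedness, $W=V$.
\end{proofclaim}

\begin{claim}\label{cl.two}
If $G$ centralizes $W$, then $V$ is killed by $\fm_2I$ or by $I\fm_2$.
\end{claim}
\begin{proofclaim}
The ideal $I\fm_2\fm_4$ maps into the radical of $\F_2[G]$, so some power of it lies in $2^n\Z[G]$. As $I$ kills $2^nV$, some product of the ideals $I,\fm_2,\fm_4$ kills $V$. Apply the factors of this product to $V$ one at a time, and discard repetitions. The ideals are finitely generated as groups, so we obtain a chain of dim-connected submodules. Each of its quotients has positive dimension and is killed by one of the three ideals.

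By means of matrix units, a quotient killed by $\fm_d$ is a direct sum of $d$ compatibly isomorphic subobjects, so its dimension is a multiple of $d$. Since $G$ is perfect and acts nontrivially, not every quotient is killed by $I$. As $\dim V\le3$, one quotient has dimension $2$ and is killed by $\fm_2$. There is at most one other, and it is killed by $I$.
\end{proofclaim}

In either case $V$ is icosahedral, by Theorem~\ref{thm.A} or Lemma~\ref{lem.ext}. The subgroups $L=\eta_1V$ and $M=\eta_3V$ of \S\S~\ref{s.proofA} are images of $V$ under elements of $\Z[G]$, so they are dim-connected. From $V=L\oplus\gamma L\oplus M$ we get $\dim V=2\dim L+\dim M$. Faithfulness gives $L\neq0$, so $\dim L=1$.

If $V$ is $2$-divisible, then $W=V$ and Claim~\ref{cl.div} applies. Corollary~\ref{cor.div}\eqref{div.div} gives the stated form, where $T$ is the kernel of the compatible surjection $\iota\colon L\to M$. Both $L$ and $M$ have dimension $1$, so $\dim T=0$.
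\end{proof}

\begin{thebibliography}{CDWY24}

\bibitem[Ba06]{Ba06}
M.~Baake, \emph{Solution of the coincidence problem in dimensions $d\le4$}, arXiv:math/0605222.

\bibitem[CDW23]{CDW23}
L.~J.~Corredor, A.~Deloro, and J.~Wiscons, \emph{$\Sym(n)$- and $\Alt(n)$-modules with an additive dimension}, J. Algebra (2023); arXiv:2111.11498.

\bibitem[CDWY24]{CDWY24}
B.~Chin, A.~Deloro, J.~Wiscons, and A.~Yu, the sequel to \cite{CDW23} treating small $n$ (2024), cited here as reported in \cite{MW24} under the same label.

\bibitem[Hu23]{Hu23}
H.~Hu, \emph{Representations of Coxeter groups of Lusztig's $a$-function value $1$}, arXiv:2309.00593.

\bibitem[LRS14]{LRS14}
P.~Lison\v{e}k, R.~Raussendorf, and V.~Singh, \emph{Generalized parity proofs of the Kochen--Specker theorem}, arXiv:1401.3035.

\bibitem[Lu83]{Lu83}
G.~Lusztig, \emph{Some examples of square integrable representations of semisimple $p$-adic groups}, Trans. Amer. Math. Soc. \textbf{277} (1983), 623--653.

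\bibitem[MW24]{MW24}
L.~McEnerney and J.~Wiscons, \emph{Abstract 3D-rotation groups and recognition of icosahedral modules}, arXiv preprint, December 2024.

\bibitem[RMW87]{RMW87}
D.~S.~Rokhsar, N.~D.~Mermin, and D.~C.~Wright, \emph{Rudimentary quasicrystallography: the icosahedral and decagonal reciprocal lattices}, Phys. Rev. B \textbf{35} (1987), 5487--5495.

\end{thebibliography}
\end{document}
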